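\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\newtheorem*{main}{Main theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathbb G}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hm}{\mathsf H}
\newcommand{\KG}{\mathbf K_4}
\newcommand{\AG}{\mathbf A}
\newcommand{\SG}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\mathrm{pol}}

\title{Free invariants for hyperelliptic curves: cutting the moduli space into an affine space}
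\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that hyperelliptic curves of genus $g\ne5$ are classified by $2g-1$ invariants which take all values independently, as elliptic curves are by the $j$-invariant. Precisely, over $\QQ$ and in characteristic $p>2g+1$, the coarse moduli space is piecewise isomorphic to an affine space. In genus $5$ we prove this after multiplication by $\A^3$.
\end{abstract}

\maketitle

\section*{Introduction}

The $j$-invariant distinguishes elliptic curves, and each of its values belongs to a curve. Genus $2$ has an equally good description. Starting from Igusa's work \cite{Igu} and separating a few cases, Cardona, Quer, Nart and Pujol\`as obtained three invariants which identify the isomorphism classes with arbitrary triples \cite{CQ,CNP}.

In genus $3$, Lercier and Ritzenthaler \cite{LR} give up absolute invariants. They represent a class by the nine invariants of Shioda \cite{Shi}, subject to five relations, an inequation and a weighted scaling. In higher genus, generators are rarely known. Yet the coarse moduli space $\Hm_g$ of hyperelliptic curves of genus $g$ has exactly $q^{2g-1}$ points over $\FF_q$ \cite{BG}. We show that this count comes from an algebraic bijection.

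\begin{main}
Let $g\ge2$, and let $k=\QQ$, or $k=\FF_p$ with $p>2g+1$. If $g\neq5$, there are finite partitions
\[\Hm_g=X_1\sqcup\dots\sqcup X_r,\qquad \A^{2g-1}=Y_1\sqcup\dots\sqcup Y_r\]
into locally closed $k$-subvarieties, and $k$-isomorphisms $X_i\simeq Y_i$. The same holds for $\Hm_5\times\A^3$ and $\A^{12}$. In every genus, $\Hm_g$ and $\A^{2g-1}$ have the same class in the Grothendieck ring of $k$-varieties.
\end{main}

For $g\ne5$ we thus get functions $j_1,\dots,j_{2g-1}$, given on each $X_i$ by quotients of invariants of binary forms, with the following properties.
\begin{itemize}
\item Two curves are geometrically isomorphic if and only if their $j_i$ agree. No curve is excluded, whatever its automorphism group.
\item Every tuple occurs. For each field $K\supset k$, the $j_i$ give a bijection $\Hm_g(K)\to K^{2g-1}$.
\item The $j_i$ of a curve generate the residue field of its moduli point. In characteristic $0$ and over finite fields, this is its field of moduli \cite[\S4.1]{LR}.
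\end{itemize}

To our knowledge, this was not known for any $g\ge3$, even over $\mathbb C$. The closest result concerns generic curves: Katsylo and Bogomolov proved that $\Hm_g$ is rational over $\mathbb C$ \cite{Kat,BK}, and Maeda gave generators of the function field for octics \cite{Mae90}. One can also compute classes of related stacks \cite{Eke,Ber,LVW}. These lie in a localization of the Grothendieck ring, where the class $\LL$ of the affine line is inverted. However, $\LL$ is a zero divisor, and varieties with equal classes need not be piecewise isomorphic \cite{Bor}. Moreover, the quotient of a vector space by a cyclic group need not have the class of an affine space over $\QQ$ \cite{EV}, although it does over $\mathbb C$ \cite{Loo}. We must therefore follow every exceptional locus, together with its dimension and its arithmetic.

Section~\ref{sec:cut} reduces the theorem to an identity between classes, to be obtained without raising the dimension. Section~\ref{sec:orbit} studies quotients of Grassmann bundles. The failure of the expected product formula is measured by a conic, as in Mestre's obstruction. Section~\ref{sec:strata} sets up a kind of Euclidean algorithm on linear systems of binary forms. Its first step is Sylvester's apolarity, and its strata are those of Iarrobino \cite{Iar}. It lowers the dimension in all degrees but $1,2,4,6$ and $12$, and the last of these causes the exception in genus $5$. Section~\ref{sec:moduli} completes the proof.

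\medskip
\noindent{\bf Notation and convention.}
We fix $n\ge6$, and $k=\QQ$ or $k=\FF_p$ with $p>n$. The letter $F$ denotes a finitely generated extension of $k$. Varieties are reduced and may be reducible, and a constructible set is made into a variety by partitioning it. Let $G=\PGL_2$, acting on $\PP^1$. Let $B$ be the stabilizer of $\infty$, let $T$ be the torus $x\mapsto tx$, and let $N=T\rtimes\langle w\rangle$ with $w(x)=1/x$. We write $V_b$ for the space of binary forms of degree $b$. The Klein group $\KG$ and the groups $\AG_4,\SG_4,\AG_5$ are called \emph{polyhedral}. A conic is \emph{split} if it has a rational point, or equivalently a divisor of odd degree.

\section{Cutting and pasting quotients}\label{sec:cut}

\subsection{Terminology}

Two varieties are \emph{piecewise isomorphic} if they have partitions as in the main theorem. An identity between classes \emph{holds in dimension $d$} if it follows from relations $[X]=[Y]+[X\setminus Y]$ with $Y$ closed in $X$ and $\dim X\le d$. It holds \emph{rationally} in dimension $d$ if, in addition, the $d$-dimensional components of all the varieties involved are rational over the base field. An identity in dimension $d-1$ holds rationally in dimension $d$. Multiplying by a polynomial in $\LL$ of degree $e$ raises the dimension by $e$.

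Let $K_d$ be the Grothendieck group of the varieties of dimension at most $d$ whose $d$-dimensional components are rational. A negative $d$ is read as $0$. Writing $[X]\in K_d$ includes the assertion that $X$ is such a variety. A class is \emph{polynomial} if it is a polynomial in $\LL$, and we write $\alpha\equiv\beta$ if $\alpha-\beta$ is polynomial.

We use two principles throughout.
\begin{itemize}
\item[(F)] Let $Y_i\to S$ be morphisms. If $\sum a_i[Y_{i,s}]=0$ in dimension $e$ over the residue field of every point $s\in S$, then $\sum a_i[Y_i]=0$ in dimension $e+\dim S$. This follows by spreading out and noetherian induction. The varieties of top dimension come from those of dimension $e$ at the generic points of $S$.
\item[(C)] Let $u$ be the class of an \'etale $F$-scheme of degree at most $2$, and let $\alpha,\beta,P\in\ZZ[\LL]$. Suppose that $\alpha+\beta u$ and $P$ have the same $\ell$-adic Euler characteristic, as virtual Galois representations. Then $u$ is an integer or $\beta=0$, and $\alpha+\beta u=P$.
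\end{itemize}

\subsection{From classes to piecewise isomorphisms}

The next proof uses the invariant of birational maps studied by Lin and Shinder \cite{LS}.

\begin{proposition}\label{prop:cancel}
If $X$ is a $k$-variety with $[X]=\LL^d$ in $K_d$, where $d\geq1$, then $X$ is piecewise isomorphic to $\A^d$.
\end{proposition}

\begin{proof}
Let $K'$ be the Grothendieck group of all varieties of dimension less than $d$. To a birational automorphism of $\A^d$ which restricts to an isomorphism $U\to U'$ of dense open sets, attach $[\A^d\setminus U]-[\A^d\setminus U']\in K'$. This does not depend on $U$ and is additive under composition, so its values form a subgroup $J$.

Given $[Z]\in K_d$, choose disjoint dense open subsets $U_i$ of the $d$-dimensional components of $Z$, and open immersions $U_i\to\A^d$. The element
\[h(Z)=\Big[Z\setminus\bigcup U_i\Big]-\sum[\A^d\setminus U_i]\]
is well defined modulo $J$. Both $h$ and the number of $d$-dimensional components are homomorphisms on $K_d$. Hence $X$ has one such component, and $h(X)\in J$. After changing the immersion, $X$ and $\A^d$ have a common nonempty open set $U$ with $[X\setminus U]=[\A^d\setminus U]$ in $K'$. This means that $(X\setminus U)\sqcup W$ and $(\A^d\setminus U)\sqcup W$ are piecewise isomorphic for some $W$ of dimension less than $d$.

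Outside a finite set $W_0$, the variety $W$ embeds piecewise in $U$. Indeed, since $k$ is perfect, a component of dimension $e\ge1$ has function field $k(t,y)$ with $t=(t_1,\dots,t_e)$. The maps $(t,y+f_1(t),f_2(t),\dots,f_{d-e}(t))$, with $f_i\in k[t]$, are birational onto their images. As $k[t]$ is infinite, one of these images meets any given dense open subset of $\A^d$. We conclude by noetherian induction.

It follows that there is a piecewise isomorphism $X\sqcup W_0\to\A^d\sqcup W_0$. Starting from a point of $X$, iterate it until it lands in $\A^d$. This modifies the map at finitely many closed points only, and gives the result.
\end{proof}

\subsection{Orbits and bundles}

Let $\Gamma$ be one of $G,B,N,T$. A $\Gamma$-variety $X$ has a partition into stable subvarieties whose quotient stacks are gerbes over varieties. We denote by $X/\Gamma$ the disjoint union of these varieties, which is well defined up to piecewise isomorphism. The fiber over a point with residue field $F$ is a homogeneous space over $F$, possibly without rational point. We call it an \emph{orbit}. All finite stabilizers below are \'etale, of order invertible in $k$.

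A \emph{bundle} on $X$ is a vector bundle which is equivariant for the preimage of $\Gamma$ in $\GL_2$, and on which the scalars act by a single character, its \emph{weight}. A bundle of weight $0$ is a $\Gamma$-variety. On an orbit with linearly reductive stabilizer, bundles form a semisimple category. In particular, a bundle which is a summand of another over $\bar F$ is so over $F$.

If $X$ has finite stabilizers and $\ell$ is a line bundle of weight $0$, then the quotient of $\ell\setminus0$ is piecewise isomorphic to $(\A^1\setminus0)\times X/\Gamma$. Indeed, on an orbit, the least power of $\ell$ on which the stabilizer acts trivially descends to a line over $F$. Thus line bundles multiply classes by $\LL$. This fails in higher rank, and we shall measure the failure by
\[\eps_\Gamma(X)=[(X\times\PP^1)/\Gamma]-(\LL+1)[X/\Gamma].\]
For finite stabilizers, the fibers of $(X\times\PP^1)/\Gamma\to X/\Gamma$ are conics. So each orbit has its conic, and $\eps_\Gamma(X)$ has trivial Euler characteristic.

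\begin{definition}
Let $E_1,\dots,E_r$ be bundles of the same weight on $X$, and let $S_i$ be the tautological subbundle on $\Gr(s_i,E_i)$. An \emph{elementary variety} $Y\to X$ is the total space of a direct sum, possibly empty, of bundles $\Hom(S_j,E_i/S_i)$ over $\prod_X\Gr(s_i,E_i)$. We write $P_Y\in\ZZ[\LL]$ for the class of a geometric fiber. The \emph{discrete data} of $Y$ are the ranks, the $s_i$, the list of pairs $(i,j)$ and the parity of the weight.
\end{definition}

\begin{lemma}\label{lem:split}
Suppose that $X$ has linearly reductive stabilizers and that $E_1=E'\oplus E''$. Then $Y$ is equivariantly piecewise isomorphic to a disjoint union of elementary varieties built from $E',E'',E_2,\dots,E_r$.
\end{lemma}

\begin{proof}
The locus of $\Gr(s_1,E_1)$ where $S_1\cap E'$ has dimension $s'$ is the bundle $\Hom(S'',E'/S')$ over $\Gr(s',E')\times_X\Gr(s_1-s',E'')$. There $S_1$ is an extension of $S''$ by $S'$, and similarly for $E_1/S_1$. These extensions split on each orbit, hence piecewise.
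\end{proof}

Finally, let $X$ be an $N$-variety equipped with a list of bundles. If a point has stabilizer $\mu_m$ in $T$, the preimage of $\mu_m$ in $\GL_2$ acts on the fibers. The resulting list $\pi$ of representations, up to conjugation by $w$, is the \emph{type} of the point. We denote by $X^{m,\pi}$ the corresponding $N$-stable locus. If $X$ is a $G$-variety, $X_{m,\pi}\subset X^{m,\pi}$ is the locus where the stabilizer in $G$ is also $\mu_m$.

\section{Automorphisms and Grassmann bundles}\label{sec:orbit}

\subsection{Orbits with an axis}

Call \emph{plane} a representation of the group of monomial matrices induced by a character of the diagonal matrices. Its projective line, denoted $\PP^1_j$, has a coordinate $y$ with $t\cdot y=t^jy$ and $w\cdot y=1/y$. Here $j\ge0$ has the parity of the weight. We write $\PP^1_j=N/T\sqcup\GG(j)$, where $N/T=\{0,\infty\}$.

Let $O$ be an $N$-orbit over $F$ with stabilizer $H$, and let $Y\to O$ be elementary. An irreducible bundle on $O$ is a summand of a plane, so each $E_i$ is a sum of planes and line bundles. Apply Lemma~\ref{lem:split}. The Grassmannians become points or lines $\PP^1_j$. Each nonzero $\Hom$ becomes a line bundle, a plane tensored by a line bundle, or a sum of two planes with even $j$. Away from zero, a plane is a punctured line bundle over its projective line. Hence $Y$ is partitioned into \emph{pieces}, each of which is a product of $a\geq0$ punctured line bundles over $O\times S$, where
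\[S=\GG(j_1)\times\dots\times\GG(j_r)\qquad\text{or}\qquad S=N/T\times\GG(j_1)\times\dots\times\GG(j_r).\]
For given discrete data, the list of pairs $(a,S)$ depends only on the planes chosen in the $E_i$.

\begin{lemma}\label{lem:piece}
Let $\Pi$ be a piece.
\begin{enumerate}[(i)]
\item If $O$ is a point or $N/T$, then $[\Pi/N]$ is rationally polynomial in its own dimension.
\item Suppose that $H$ is finite, with $H\cap T=\mu_m$. Let $u=[O/T]$, and let $c$ be the class of the conic of $O$. Then, in its own dimension,
\[[\Pi/N]=\alpha+\beta u+\gamma\,(c-\LL-1),\]
where $\alpha,\beta,\gamma\in\ZZ[\LL]$ depend only on $m$, $a$ and $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $\PP^1_0$ is the union of a fixed point and a representation of dimension $1$. So for any $N$-variety $X$ with finite stabilizers,
\begin{equation}\label{eq:rec}
[(X\times\GG(0))/N]=(\LL+1)[X/N]-[X/T].
\end{equation}

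(i) If a factor $N/T$ occurs, or if $r=0$, the quotient is a union of split tori. Otherwise, we may assume that no $j_i$ is zero, by treating each plane with $j=0$ as a sum of two lines. Then $S$ has finite stabilizers, and a monomial change of coordinates gives $S\simeq\GG(j)\times\GG(0)^{r-1}$ with $j>0$. We conclude by \eqref{eq:rec}.

(ii) The line bundles contribute a factor $(\LL-1)^a$. If $S$ has a factor $N/T$, then $[(O\times S)/N]=u(\LL-1)^r$. Otherwise we may assume $r\ge1$. The group $\mu_m$ acts trivially on $O$, and
\[S/\mu_m\simeq\GG(j)\times\GG(0)^{r-1},\qquad j=\operatorname{lcm}\big(m,\gcd(j_1,\dots,j_r)\big).\]
By \eqref{eq:rec}, $[(O\times S)/N]=(\LL+1)^{r-1}c_j-uR_r(\LL)$, where $c_j$ is the conic $(O\times\PP^1_j)/N$ and $R_r$ is a universal polynomial of degree less than $r$.

If $H\not\subset T$, the image of $\{0,\infty\}$ is a rational point on $c_j$ and on $c$. Suppose that $H=\mu_m$. If $j/m$ is even, then $\PP^1_j$ is the projective line of a representation of $N/\mu_m$, so $c_j$ is split. If $j/m$ is odd, there is a map $c\to c_j$ of odd degree, so the two conics are isomorphic.
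\end{proof}

\begin{proposition}\label{prop:axis}
Suppose that $H$ is finite and that $Y\to O$ has relative dimension $e$. Then
\[[Y/N]=P_Y+\gamma_O\,(c-\LL-1)\]
in dimension $e$, with $\deg\gamma_O<e$. The $e$-dimensional varieties involved are birational to $\A^e$ or to $c\times\A^{e-1}$. For given discrete data, we have moreover:
\begin{enumerate}[(i)]
\item if $H\not\subset T$, or if $O$ maps to $N/T$, then $c$ is split;
\item if $H=\mu_m$, we can take $\gamma_O=\gamma_{m,\pi}$, depending only on $m$ and the type $\pi$ of $(E_i)$;
\item if $H=\mu_m$ with $m$ odd, we can take $\gamma_O=\gamma_Y$, depending only on the discrete data, and $\gamma_Y=0$ in even weight.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $H$ acts trivially on the cohomology of a fiber of $Y$, which is generated by Chern classes. So $Y/N$ has the Euler characteristic of $P_Y$, and the formula follows from Lemma~\ref{lem:piece} and (C). The terms containing $u$ have dimension less than $e$. Assertion (i) is clear, by looking at $0$ and $\infty$.

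For (ii), we may assume that $O$ does not map to $N/T$. Then the characters of the preimage of $\mu_m$ on any bundle form a $w$-stable multiset. For each $E_i$, group them as far as possible into pairs $\{\chi,\chi^w\}$, and choose a plane for each pair. The sum of these planes is a summand of $E_i$. Its complement is a sum of line bundles, since its characters are distinct and $w$-invariant. This decomposition is determined by the type.

For (iii), in even weight all the $j_i$ are even, so all the $c_j$ are split. Suppose that the weight is odd. If $O$ has a line bundle of odd weight, then $O\times\PP^1$ has a line bundle of weight $0$ and degree $1$. Its $m$-th power descends to $c$ with degree $1$, so $c$ is split. Otherwise each $E_i$ is a sum of planes with odd $j$. The integers $a$ and $r$, the factors $N/T$ and the parities of the $j_i$ are then fixed by the discrete data. As $m$ is odd, they determine the coefficient of $c$.
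\end{proof}

\begin{lemma}\label{lem:eps}
Let $O$ be a point, $N/T$, or an $N$-orbit with finite stabilizer. Equip $O$ with a list of bundles containing the $E_i$, and equip $Y$ with these and the $S_i$. For each locus $Y'=Y^{m',\pi'}$, we have in dimension $\dim Y'$:
\begin{itemize}
\item $\eps_N(Y')=\gamma'(c-\LL-1)$ if $H=\mu_m$, where $\deg\gamma'\le e$ and $\gamma'$ depends on $O$ only through $m$ and the type of $O$;
\item $\eps_N(Y')=0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
If $O$ maps to $N/T$, all the conics in question are split. Otherwise, the characters of the line bundles on $O$ are $w$-invariant. So the stabilizer in $T$ and the type are constant on each piece, and both $Y'$ and $Y'\times\PP^1$ are unions of pieces. Apply Lemma~\ref{lem:piece} and (C), using the decomposition of Proposition~\ref{prop:axis}(ii) when $H=\mu_m$.
\end{proof}

\subsection{A formula for elementary varieties}

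We now pass from $N$ to $G$.

\begin{lemma}\label{lem:noncyclic}
Let $X$ be a $G$-variety whose stabilizers are finite or conjugate to $T$, $N$ or $B$. For even $m$, every $N$-orbit of $X^{m,\pi}\setminus X_{m,\pi}$ has a split conic. Hence $\eps_N(X^{m,\pi})=\eps_N(X_{m,\pi})$ in dimension $\dim X^{\mu_2}$.
\end{lemma}

\begin{proof}
The stabilizer $N_x$ is the centralizer of $\mu_2$ in $G_x$. If $N_x\not\subset T$, use Proposition~\ref{prop:axis}(i). If $N_x=\mu_m\ne G_x$, the list of subgroups of $G$ shows that $m=2$ and that $G_x$ is dihedral of order twice an odd number. The two ends of its main axis form one $\mu_2$-orbit, which is a rational point of the conic.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $X$ be a $G$-variety of dimension at most $\delta$ with finite stabilizers, and let $Y\to X$ be elementary of relative dimension $e$. Let $X^\pol$ be the locus with polyhedral stabilizer and $Y^\pol$ its preimage. Then, in dimension $\delta+e-3$,
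\begin{equation}\label{eq:formula}
[Y/G]=P_Y[X/G]+\gamma_Y\eps_G(X)+\sum_{m\text{ even},\,\pi}(\gamma_{m,\pi}-\gamma_Y)\,\eps_N(X_{m,\pi})+\big([Y^\pol/G]-P_Y[X^\pol/G]\big).
\end{equation}
Apart from $Y^\pol/G$, the varieties of top dimension involved are birational to components of $(X/G)\times\A^e$ or of $(X/B)\times\A^{e-1}$.
\end{proposition}

\begin{proof}
By (F) we may work with one orbit. If its stabilizer is not cyclic, its conic is split, because the branch divisor has degree $3$. This settles the polyhedral orbits. Any other orbit maps to $G/N$: use the axis of the stabilizer or, if the stabilizer is trivial, a reduced divisor of degree $2$ on the conic. So it is induced from an $N$-orbit, and Proposition~\ref{prop:axis} applies. The orbit meets some $X_{m,\pi}$ with $m$ even exactly when its stabilizer is cyclic of even order, and then in a single $N$-orbit. Finally, $(X\times\PP^1)/G=X/B$.
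\end{proof}

\subsection{Polyhedral orbits}

Let $O$ be a $G$-orbit over $F$ with polyhedral stabilizer $H$. If $H\ne\AG_5$, let $U$ be the bundle of functions with sum zero on the three axes of the normal Klein subgroup. If $H=\AG_5$, let $W$ be the bundle of functions with sum zero on the five tetrahedral subgroups. An $\AG_4$-orbit is \emph{split} if it carries a line bundle of weight $0$ on which the stabilizer acts with order $3$.

\begin{lemma}\label{lem:basic}
The quotients by $G$ of $O\times\PP^1$, $\PP(U)$ and $O\times\PP(V_2)$ are rationally polynomial in their own dimension. The class $[\PP(W)/G]$ is polynomial in dimension $3$.
\end{lemma}

\begin{proof}
The first quotient is a split conic. According as $H$ is $\KG$, $\SG_4$ or $\AG_4$, the second is $\PP^1$, $\PP(2,3)$, or a curve $y^2=a(4s_2^3+27s_3^2)$ in $\PP(2,3,3)$. The last one is a projective line with coordinate $y/s_3$.

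Under $\KG$, the space $V_2$ is the orthogonal sum of three eigenlines. The values of the quadratic form on the three components identify $\PP(V_2)/\KG$ with $\PP(1\oplus U)$, which is the union of a point and a line bundle over $\PP(U)$. This treats $\PP(V_2)$ when $H\ne\AG_5$. When $H=\AG_5$, Klein's invariants give the quotient $\PP(2,6,10)$.

For $\PP(W)$ we use binary quintics, as Maeda does for Noether's problem \cite{Mae89}. The gerbe of $O$ is that of \'etale algebras of degree $5$ with a given discriminant $a\in F^*$. So $\PP(W)/G=Q_5$, where $Q_r$ is the double cover $y^2=a\Delta$ of $\PP(2,\dots,r)$ and $\Delta$ is the discriminant of a monic polynomial of degree $r$. The class $[Q_4]$ is polynomial, by the argument just given for $\PP(V_2)$. So are the classes of the branch loci. Indeed, writing polynomials as $hf^2$ with $h$ separable expresses them inductively through spaces of tuples of monic polynomials modulo $B$, each of which is a weighted projective space together with a point. It remains to treat $Q_5^\circ$, where $Q_r^\circ$ is the locus $y\ne0$.

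Let $R$ be the variety of pairs $(f,y)$ with $f\in V_5$ and $y^2=a\Delta(f)\ne0$, modulo scalars. Separating the cases where $\infty$ is or is not a root gives $R/B=Q_4^\circ\sqcup Q_5^\circ$. The roots give a divisor of degree $5$ on each conic, so $[R/B]=(\LL+1)[R/G]$.

The invariants of quintics of degree divisible by $4$ have Hilbert series $1/((1-t^4)(1-t^8)(1-t^{12}))$. This is classical, and the series is the same for $p>5$ \cite{Gey}. Restriction to the forms $z^2(x^3+s_2xz^2+s_3z^3)$ embeds this ring modulo $\Delta$ in $F[s_2,s_3^2]$, where $s_2$ and $s_3^2$ have degrees $4$ and $12$. The Hilbert series agree, so the ring is $F[I_4,\Delta,I_{12}]$. Hence $R/G=\A^2$, with coordinates $I_4/y$ and $I_{12}/y^3$.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $Y\to O$ be elementary of relative dimension $e$. The identity $[Y/G]=P_Y$ holds
\begin{enumerate}[(i)]
\item rationally in dimension $e$, if $H=\KG$ or if $O$ is a split $\AG_4$-orbit;
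\item in dimension $e+2$, if $H=\AG_4$ or $\SG_4$;
\item in dimension $e+3$, if $H=\AG_5$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (C), it is enough to show that $[Y/G]$ is polynomial. We start with the following fact.

\smallskip
$(*)$ \emph{If $Y'$ is elementary over $Z=O\times\PP^1$ or $Z=O\times\PP(V_2)$, then $[Y'/G]$ is rationally polynomial in its own dimension.}
\smallskip

In the first case, each orbit of $Z$ has a cyclic stabilizer and a split conic. So $[Y'/G]=P_{Y'}[Z/G]$ by Proposition~\ref{prop:axis} and (F). In the second case, the orbits over squares are of the same kind, and the others are induced from $N$. The centralizer of an involution of $H$ is never cyclic, so their stabilizers either have odd order or are not contained in $T$. Thus $[Y'/G]=P_{Y'}[Z/G]+\gamma_{Y'}\eps_G(Z)$, and $\eps_G(Z)=0$ by the first case and Lemma~\ref{lem:basic}. This proves $(*)$.

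(i) If $H=\KG$ and $V_2$ has a line subbundle on $O$, then $O$ is induced from $N$ and we use Proposition~\ref{prop:axis}(i). In the other cases, every irreducible bundle on $O$ is $V_0$, $V_1$ or $V_2$ tensored by a line bundle. By Lemma~\ref{lem:split} we may assume that the $E_i$ are irreducible. If some Grassmannian is not a point, it is $\PP^1$ or $\PP(V_2)$, the variety $Y$ is elementary over it, and $(*)$ applies. Otherwise $Y$ is a vector bundle, and we induct on its rank. A summand of rank $1$ multiplies the class by $\LL$. The locus where a summand of rank $3$ is nonzero is a punctured line bundle over a vector bundle on $O\times\PP(V_2)$, and $(*)$ applies again.

For (ii) and (iii), the idea is to multiply by two projective spaces whose classes are coprime. Note first that $O^{\mu_2}$ is a finite union of $N$-orbits whose stabilizers are not contained in $T$. By Lemmas~\ref{lem:eps} and~\ref{lem:noncyclic}, the sum in \eqref{eq:formula} therefore vanishes whenever $X$ is elementary over $O$ and $Y\to X$ is pulled back from $O$.

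Apply \eqref{eq:formula} to $Y\times_O\PP(M)\to Y$, where $M$ is $U$, $V_2$ or $W$, of rank $r+1$. The weight is even. The last term vanishes by (i) and Lemma~\ref{lem:basic}; here we use that, on an $\AG_4$-orbit, $\PP(W)$ is the union of a point and a line bundle over $\PP(V_2)$. So, in dimension $e+r$,
\begin{equation}\label{eq:mult}
[(Y\times_O\PP(M))/G]=[\PP^r]\,[Y/G].
\end{equation}

We now compute the left side by projecting to $\PP(M)$. For $M=V_2$ it is polynomial by $(*)$. The orbits of $\PP(U)$ have stabilizer $\KG$, have a dihedral stabilizer of order $8$, or are split $\AG_4$-orbits. So for $M=U$ it is polynomial by (i) and Proposition~\ref{prop:axis}. The relation $1=[\PP^2]-\LL[\PP^1]$ gives (ii).

For $M=W$, use \eqref{eq:formula} over $\PP(W)$. We have $\eps_G(\PP(W))=0$ by $(*)$ and Lemma~\ref{lem:basic}. Since $W$ restricts to the regular representation of $\KG$, there are finitely many polyhedral orbits, and they are covered by (i) and (ii). So \eqref{eq:mult} is again polynomial, and $1=[\PP^3]-\LL[\PP^2]$ gives (iii).
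\end{proof}

\section{Linear systems of binary forms}\label{sec:strata}

\subsection{Strata and their stabilizers}

From now on the base field is $k$. All our varieties lie in products of Grassmannians $\Gr(s,V_b)$ with $b\le n$, at least one of which is not a point.

\begin{lemma}\label{lem:stab}
In such a product, the finite stabilizers are \'etale of order invertible in $k$. There are finitely many other orbits, and each contains a rational point with stabilizer $\Gamma=T$, $N$ or $B$. If $E$ is a $\Gamma$-stable subquotient of $V_b$, then $[\Gr(s,E)/\Gamma]$ is rationally polynomial in its own dimension.
\end{lemma}

\begin{proof}
As $b!$ is invertible, a nontrivial unipotent element of $G$, or a nonzero nilpotent element of its Lie algebra, acts on $V_b$ with one Jordan block. So its stable subspaces are stable under a Borel subgroup. A nonzero semisimple element of the Lie algebra has distinct eigenvalues, so its stable subspaces are stable under a torus. The $T$-stable subspaces are spanned by monomials. This gives the first two assertions.

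The last one is Lemma~\ref{lem:piece}(i) when $\Gamma=T$ or $N$. When $\Gamma=B$, the variety $\Gr(s,E)$ is a union of Schubert cells, each consisting of the spaces of polynomials in $x$ with given degrees $d_1<d_2<\cdots$. Unless the cell is a point, let $i$ be least with $d_i\ge i$. The coefficient of $x^{d_i-1}$ in a monic member of degree $d_i$ is one of the coordinates of the cell, and translation by $t$ adds $d_it$ to it. So the quotient of the cell by $B$ is the quotient of a coordinate hyperplane by $T$, which is a union of split tori.
\end{proof}

For a proper nonzero subspace $\Lambda\subset V_b$, let $\Lambda^+=V_1\Lambda\subset V_{b+1}$ and $\Lambda^-=\{f\in V_{b-1}:V_1f\subset\Lambda\}$. There is an exact sequence
\begin{equation}\label{eq:koszul}
0\to\det V_1\otimes\Lambda^-\to V_1\otimes\Lambda\to\Lambda^+\to0.
\end{equation}
Following \cite{Iar}, put $\tau=\dim\Lambda^+-\dim\Lambda\ge1$. Put also $\kappa=\dim\Lambda^-$ and $\lambda=\operatorname{codim}\Lambda^+$. Then $\Lambda$ has dimension $\kappa+\tau$ and codimension $\lambda+\tau-1$, and $b=\kappa+\lambda+2\tau-2$. The subspaces with these invariants form a \emph{stratum} $X(\tau,\kappa,\lambda)$, which we equip with the bundles $\Lambda^-$ and $\Lambda$.

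For $\tau\geq1$, $\kappa\geq0$ and $\lambda+\tau-1\geq1$, where $\lambda$ may now be negative, let
\[Z(\tau,\kappa,\lambda)=\{(\Lambda_0,\Lambda_1)\in\Gr(\kappa,V_{b-1})\times\Gr(\kappa+\tau,V_b)\ :\ V_1\Lambda_0\subset\Lambda_1\},\]
equipped with $\Lambda_0$ and $\Lambda_1$. For $\kappa=0$ this is a Grassmannian. The two projections give partitions into Grassmann bundles over strata, the second one for $\kappa\ge1$:
\begin{align}
Z(\tau,\kappa,\lambda)&=\bigsqcup_{j\ge0}\ \Gr(\kappa,\Lambda^-)\ \text{ over }X(\tau-j,\kappa+j,\lambda+j),\label{eq:Z1}\\
Z(\tau,\kappa,\lambda)&=\bigsqcup_{j\ge0}\ \Gr(j,V_b/\Lambda^+)\ \text{ over }X(\tau-j,\kappa-\tau+j,\lambda+\tau-1+j).\label{eq:Z2}
\end{align}
Terms with impossible parameters are omitted. In particular $X(1,\kappa,\lambda)\simeq X(1,0,\lambda)=\PP(V_\lambda)$.

\begin{lemma}\label{lem:smooth}
The variety $Z=Z(\tau,\kappa,\lambda)$, and hence its open subset $X(\tau,\kappa,\lambda)$, is smooth of dimension
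\[\delta=\tau(\tau-1)+\kappa(\tau-1)+\lambda\tau.\]
An involution has trace at most $0$ on the tangent space at any fixed point. So $\dim Z^{\mu_2}\le\delta/2$.
\end{lemma}

\begin{proof}
Smoothness is a case of \cite{CR}. A point of $Z$ is a submodule $M$ of the Kronecker module $R=(V_{b-1},V_b)$. The obstruction space $\Ext^1(M,R/M)$ is a quotient of $\Ext^1(R,R)=0$. The tangent space therefore has the class
\[\Hom(\Lambda_0,V_{b-1}/\Lambda_0)+\Hom(\Lambda_1,V_b/\Lambda_1)-\Hom(V_1\otimes\Lambda_0,V_b/\Lambda_1),\]
which gives the dimension. The matrix $\operatorname{diag}(1,-1)$ has trace $0$ on $V_1$, and traces $t_0,t_1\in\{0,1\}$ on $V_{b-1},V_b$. If $s_i$ is its trace on $\Lambda_i$, the trace on the tangent space is $s_0(t_0-s_0)+s_1(t_1-s_1)\le0$.
\end{proof}

The stratum $X(\tau-j,\kappa+j,\lambda+j)$ has dimension $\delta-j(\kappa+\lambda+j)$. Note also that $b\le\delta$ when $\tau\ge2$. The next lemma provides the room required by Proposition~\ref{prop:poly}.

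\begin{lemma}\label{lem:room}
Let $X$ be a stratum of dimension $\delta$.
\begin{enumerate}[(i)]
\item If $\delta\le4$ and $m$ is even, then $X_{m,\pi}/N$ has dimension at most $\delta-4$ and its conics are split. A stabilizer $\AG_4$, $\SG_4$ or $\AG_5$ occurs only for $\delta=4$, on a single split $\AG_4$-orbit.
\item If $\delta\ge5$, the orbits with stabilizer $\AG_4$ or $\SG_4$ form a locus of dimension at most $\delta-6$ in $X/G$. Those with stabilizer $\AG_5$ form a locus of dimension at most $\delta-7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The strata with $\tau=1$, or with $\tau=2$ and $\lambda=0$, embed in $\PP(V_\delta)\simeq\PP(V_\delta^*)$. The only other one is $X(2,0,1)\subset Z(2,2,0)$. By \eqref{eq:Z1}, it is the union of a part of $\PP(V_4)$ and of a threefold which maps to $\PP^1$. The finite stabilizers of this threefold are cyclic and its conics are split. The same holds for quartics with one double root. Separable cubics have stabilizer $\SG_3$, and the stabilizers of separable quartics contain $\KG$. Among the three groups, only $\AG_4$ occurs, for the equianharmonic quartic, whose line has a character of order $3$.

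(ii) Let $\nu$ be the normal space to an orbit with stabilizer $H$. It has dimension $\delta-3$. By Lemma~\ref{lem:smooth}, an involution has trace at most $1$ on $\nu$. The locus in question has dimension at most $\dim\nu^H$ there. If $H=\AG_4$ or $\SG_4$ and $\dim\nu/\nu^H\le2$, then the normal Klein subgroup acts trivially on $\nu$, which forces $\delta\le4$.

If $H=\AG_5$ and $\dim\nu/\nu^H\le3$, then $\dim\nu^H\le2$, so $\delta\le8$. We show that this is impossible. The binary icosahedral group acts irreducibly on $V_b$ for $b\le5$, and it stabilizes no line or hyperplane for $1\le b\le11$. This excludes $\tau=1$, and also $\tau\geq3$, for which $b\le5$. If $\tau=2$ and $\lambda\le1$, then $\Lambda$ or $\Lambda^+$ is a hyperplane. The only remaining case with $b\ge6$ is $X(2,2,2)$, where $\Lambda^-$ is a proper nonzero subspace of $V_5$.
\end{proof}

\subsection{Admissible varieties}

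The induction has to carry the error terms of \eqref{eq:formula}.

\begin{definition}
A $G$-variety $X$ with a list of bundles is \emph{admissible in dimension $\delta$} if $\dim X\le\delta$ and
\begin{itemize}
\item[(G)] $[X/G]\in K_{\delta-3}$;
\item[(B)] $[X/B]\equiv0$ in $K_{\delta-2}$;
\item[(N)] $\eps_N(X_{m,\pi})=0$ in dimension $\delta-3$, for all even $m$ and all $\pi$.
\end{itemize}
\end{definition}

If two of $X'$, $X''$ and $X'\sqcup X''$ are admissible, so is the third. Admissibility persists when the list is replaced by one whose types it determines.

\begin{proposition}\label{prop:propagate}
Let $X$ be a $G$-stable open subset of a stratum of dimension $\delta$, admissible in dimension $\delta$. Let $E$ be one of $\Lambda^-$, $\Lambda$, $V_b/\Lambda$, $V_{b+1}/\Lambda^+$, or a constant bundle $V_a$. In the last case, the list of bundles on $X$ may be empty. Let $Y=\Gr(s,E)$ have relative dimension $e\geq1$, and add its tautological bundle to the list.
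\begin{enumerate}[(i)]
\item $Y$ satisfies {\rm(G)} and {\rm(B)} in dimension $\delta+e$, and $[Y/G]\equiv Q(\LL)[X/G]$ in $K_{\delta+e-3}$, with $\deg Q\le e$. If $\delta\le2$ then $Q=0$. If $\delta\geq3$ and $E$ has even weight, then $Q=P_Y$.
\item $Y$ satisfies {\rm(N)} in any dimension $\delta'\ge\delta+e$ such that $\dim Y^{\mu_2}\le\delta'-3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma~\ref{lem:stab}, there are finitely many $G$-orbits and $B$-orbits in $X$ with infinite stabilizer. They give rational points of the quotients, and the fibers over them are rationally polynomial. So we may discard them.

A $B$-orbit with finite stabilizer is a $G$-orbit of $X\times\PP^1$ with cyclic stabilizer and split conic. Proposition~\ref{prop:axis} and (F) give $[Y/B]=P_Y[X/B]$, whence (B).

Now consider \eqref{eq:formula}, and put $d=\delta+e-3$. By (N), the sum vanishes in dimension $d-1$. By Proposition~\ref{prop:poly} and Lemma~\ref{lem:room}, the orbits with stabilizer $\AG_4$, $\SG_4$ or $\AG_5$ contribute zero to the last term in dimension $d-1$. Those with stabilizer $\KG$ contribute zero rationally in dimension $d$. By (G) and (B), all the varieties of dimension $d$ involved are rational. Finally $\eps_G(X)\equiv-(\LL+1)[X/G]$, so we can take $Q=P_Y-(\LL+1)\gamma_Y$.

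(ii) Let $m'$ be even, and apply Lemma~\ref{lem:eps} to each $N$-orbit of $X^{\mu_2}$. By Lemma~\ref{lem:noncyclic}, only the orbits in some $X_{m,\pi}$ contribute. Partition $X$ according to the dimension of the fibers of $Y^{m',\pi'}$. Then (F) gives, in dimension $\delta'-3$,
\[\eps_N(Y_{m',\pi'})=\eps_N(Y^{m',\pi'})=\sum_{m\text{ even},\,\pi}\gamma'_{m,\pi}\,\eps_N(X_{m,\pi})=0.\qedhere\]
\end{proof}

\subsection{A reduction algorithm}

We first look at the cases where the algorithm will stop.

\begin{lemma}\label{lem:base}
For $\delta=1,2,4,6$ we have $[\PP(V_\delta)/G]\equiv0$ in $K_{\delta-3}$. If $n\ge12$, the field of $G$-invariant functions on $\Gr(3,V_6)$ is rational over $k$.
\end{lemma}

\begin{proof}
Forms with at most three distinct roots make up finitely many orbits, each with a rational point. Separable quartics give the $j$-line. Sextics with a triple root and three simple roots give $\PP(2,3)$ minus a point. The remaining sextics are the stable ones, and they give $\PP(2,4,6,10)$ minus a rational point \cite{Igu}.

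Up to a twist by the determinant, $V_6$ is the restriction of the $7$-dimensional representation of the split group $G_2$ to its principal $\PGL_2$. This subgroup exists in characteristic $0$ and for $p\geq7$ \cite[\S2]{Ser}. So $G$ preserves a $3$-form
\[\varphi=e_0^*\wedge\sum_{i=1}^3e_i^*\wedge f_i^*+e_1^*\wedge e_2^*\wedge e_3^*+f_1^*\wedge f_2^*\wedge f_3^*,\]
and a nondegenerate symmetric form which pairs $e_0$ with itself and $e_i$ with $f_i$. A subspace $\Lambda=\langle a_1,a_2,a_3\rangle$ defines six linear forms $(a_i,\cdot)$ and $\varphi(a_i,a_j,\cdot)$. For $a_i=e_i$, their common kernel is $\langle e_0\rangle$. Hence for general $\Lambda$ it is a non-isotropic line $\langle v\rangle$, and $\varphi(v,\cdot,\cdot)$ is symplectic on $v^\perp$.

The vanishing of the six forms at $v$ says exactly that $\Lambda$ is Lagrangian in $v^\perp$. So $\Gr(3,V_6)$ is $G$-birational to a bundle of Lagrangian Grassmannians over $\PP(V_6)$. The generic sextic has trivial stabilizer, so $v^\perp$ and its form descend to the function field of $\PP(V_6)/G$. This field is rational over $k$, and a Lagrangian Grassmannian is rational over any field.
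\end{proof}

\begin{proposition}\label{prop:ladder}
Every stratum $X$ of dimension $\delta\le n$ is admissible in dimension $\delta$. If $\delta<12$, then $[X/G]\equiv0$. If $\delta\ge12$, put $\theta=[\PP(V_{12})/G]\in K_9$. Then
\[[X/G]\equiv Q(\LL)\,\theta\quad\text{in }K_{\delta-3},\qquad\deg Q\le\delta-12,\]
and we can take $Q=1$ when $\delta=12$.
\end{proposition}

\begin{proof}
We induct on $\delta$. Call \emph{lower term} a Grassmann bundle as in \eqref{eq:Z1} or \eqref{eq:Z2}, inside some $Z$ of dimension $\delta$, whose base has dimension less than $\delta$. This includes the non-open strata of a Grassmannian. By Proposition~\ref{prop:propagate}, lower terms satisfy (G) and (B) in dimension $\delta$. Their classes have the required form, with $Q=0$ if $\delta\le12$. If $\delta\ge5$ they also satisfy (N), since $\lfloor\delta/2\rfloor\le\delta-3$. If $\delta\le4$, condition (N) holds for every stratum by Lemma~\ref{lem:room}, and we only follow (G) and (B).

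Say that two strata are \emph{linked} if they become equivariantly piecewise isomorphic after lower terms are added to each. Say that a stratum is \emph{reduced} if it is linked to the empty set. We have four moves.
\begin{enumerate}[(a)]
\item If $\kappa\ge\tau$, then $X(\tau,\kappa,\lambda)$ is linked to $X(\tau,\kappa-\tau,\lambda+\tau-1)$. These are the terms $j=0$ of \eqref{eq:Z1} and \eqref{eq:Z2}.
\item If $0<\kappa<\tau$, then $X(\tau,\kappa,\lambda)$ is reduced, since \eqref{eq:Z2} has no term $j=0$.
\item If $0<\lambda<\tau-1$, then $X(\tau,\kappa,\lambda)$ is reduced. It is the term $j=0$ of \eqref{eq:Z2} for $Z(\tau,\kappa+\tau,\lambda-\tau+1)$, and \eqref{eq:Z1} has no such term.
\item If $\tau\ge2$, then $X(\tau,\kappa,0)$ is linked to $X(\tau-1,0,\kappa+2)$. These are the open strata of two Grassmannians exchanged by the duality $V_b\simeq V_b^*$.
\end{enumerate}
On the terms $j=0$ and on the open strata, the types of the stratum and of the ambient variety determine each other, by \eqref{eq:koszul}. So the moves preserve admissibility and the form of the class. In particular reduced strata are admissible.

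By (a), read in both directions, and by (c) and (d), any stratum is reduced or linked to one with $\tau=1$, hence to $\PP(V_\delta)=X(1,0,\delta)$.

Now start from $\PP(V_\delta)$ and go up. If $\delta\ge\tau(\tau+1)$, then (d) takes $X(\tau,0,\lambda)$ to $X(\tau+1,\lambda-2,0)$. On a stratum of dimension $\delta$ we have $\kappa\equiv-\delta \pmod\tau$. So at each level, (a) leads to (b) if $\tau\nmid\delta$, and to $\kappa=0$ if $\tau\mid\delta$. Let $\tau$ be the least positive integer not dividing $\delta$. Then $\PP(V_\delta)$ is reduced as soon as $\delta\ge\tau(\tau-1)$. If $\tau\ge6$, this is automatic, because
\[\delta\ge(\tau-1)(\tau-2)(\tau-3)/2\ge\tau(\tau-1).\]
For $\tau\le5$ the exceptions are $\delta=1,2,4,6,12$.

In these five cases, $\PP(V_\delta)$ satisfies (B) by Lemma~\ref{lem:stab}. For $\delta=6,12$ it satisfies (N) by Lemma~\ref{lem:eps}, with $O$ a point, and Lemma~\ref{lem:noncyclic}. Lemma~\ref{lem:base} finishes the proof for $\delta\le6$. For $\delta=12$ we have $\tau\le4$, so (b) and (c) never apply. All the strata are then linked to $\PP(V_{12})$ by (a) and (d), whose lower terms have dimension less than $12$. So they all have class $\equiv\theta$, and they are all $G$-birational to $X(3,0,2)$, which is open in $\Gr(3,V_6)$. Lemma~\ref{lem:base} gives (G).
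\end{proof}

\begin{example}
For octics, the algorithm runs through
\[(1,0,8),\ (2,6,0),\ (2,4,1),\ (2,2,2),\ (2,0,3),\ (3,1,0).\]
The fifth stratum consists of pencils of quintics, as in Sylvester's theory. The last one is reduced, because $Z(3,1,0)$ is a bundle of Grassmannians $\Gr(2,4)$ over the space of binary quartics.
\end{example}

\section{The moduli space}\label{sec:moduli}

\subsection{Forms of degree $12$}

We do not know whether $\theta\equiv0$ in $K_9$, but a little room is enough.

\begin{lemma}\label{lem:theta}
Let $n\ge12$. We have $\theta\equiv\LL^3\theta\equiv0$ in $K_{12}$. If $d\ge13$ and $\deg Q\le d-9$, then $Q(\LL)\theta\equiv0$ in $K_d$.
\end{lemma}

\begin{proof}
Apply Propositions~\ref{prop:propagate} and~\ref{prop:ladder} to the two projections of $\PP(V_{12})\times\PP(V_2)$. This gives $[\PP^2]\theta\equiv0$ in $K_{11}$. Next, consider the flags of dimensions $3$ and $6$ in $V_6$. They form a $\PP^3$-bundle over $\Gr(3,V_6)$, and a Grassmann bundle over $\Gr(6,V_6)$, whose strata have dimension at most $6$. This gives $[\PP^3]\theta\equiv0$ in $K_{12}$.

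Since $1=[\PP^3]-\LL[\PP^2]$, we get $\theta\equiv0$ in $K_{12}$, and then $\LL\theta\equiv0$ in $K_{13}$. It remains to divide $\LL^3$ and $Q$ by $[\PP^2]$. The remainders are $1$ and a polynomial of degree at most $1$.
\end{proof}

\subsection{Separable forms}

Let $\mathcal S_r\subset\PP(V_r)$ be the open set of forms with simple roots. The stabilizers in $\mathcal S_n$ have order invertible in $k$, so the formation of the coarse quotient commutes with passing to stable closed subvarieties. Hence $\mathcal S_n/G$ is piecewise isomorphic to the coarse moduli space of $n$ unordered points on the line. For $n=2g+2$ this space is $\Hm_g$ \cite[\S1.3]{LR}, and $p>n$ means $p>2g+1$. The main theorem is thus contained in the following one.

\begin{theorem}
If $n\ne12$, then $\mathcal S_n/G$ is piecewise isomorphic to $\A^{n-3}$ over $k$. If $n=12$, then $(\mathcal S_{12}/G)\times\A^3$ is piecewise isomorphic to $\A^{12}$, and $[\mathcal S_{12}/G]=\LL^9$ in the Grothendieck ring.
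\end{theorem}

\begin{proof}
For $r\le n$, a form over any extension of $k$ can be written as $hf^2$ with $h$ separable, uniquely up to scalars. This gives an equivariant piecewise isomorphism
\begin{equation}\label{eq:disc}
\PP(V_r)\simeq\mathcal S_r\sqcup\bigsqcup_{a\ge1}\mathcal S_{r-2a}\times\PP(V_a).
\end{equation}
By induction on $r$, the variety $\mathcal S_r$, with the empty list of bundles, is admissible in dimension $r$, and $[\mathcal S_r/G]\equiv Q(\LL)\theta$ with $\deg Q\le r-12$. Indeed, Proposition~\ref{prop:ladder} applies to $\PP(V_r)$ and to the term $a=r/2$. Proposition~\ref{prop:propagate} applies to the other terms, with $\dim\PP(V_r)^{\mu_2}\le r/2$. For $r\le4$, condition (N) comes from Lemma~\ref{lem:room}.

We claim that $[\mathcal S_n/G]\equiv0$ in $K_{n-3}$ if $n\ne12$. For $n\le11$ we have $Q=0$, and for $n\ge16$ we use Lemma~\ref{lem:theta}. For $r=13$ or $15$, the algorithm reduces $\PP(V_r)$ at the level $\tau=2$, and its lower terms have bases of dimension at most $8$. For $r=14$ it runs through
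\[(1,0,14),\ (2,12,0),\ \dots,\ (2,0,6),\ (3,4,0),\ (3,1,2).\]
The bases of its lower terms are $X(2,5,1)$ and $X(2,2,3)$, of dimensions $9$ and $10$, and strata with $\tau=1$ of dimension at most $7$. So $[\PP(V_r)/G]\equiv0$ for $r=13,14,15$. By \eqref{eq:disc}, the same holds for $\mathcal S_{13}$, and then for $\mathcal S_{15}$. For $\mathcal S_{14}$, the only term which could involve $\theta$ is $\mathcal S_{12}\times\PP^1$. Its quotient is $\mathcal S_{12}/B$, which is polynomial by (B). This proves the claim. For $n=12$, Lemma~\ref{lem:theta} shows that $[\mathcal S_{12}/G]$ and $\LL^3[\mathcal S_{12}/G]$ are polynomial in $K_{12}$.

To identify the polynomial we count points, after spreading out if $k=\QQ$. By Lang's theorem, each orbit over $\FF_q$ with finite stabilizer has $\#G(\FF_q)$ rational points. So
\[\#(\mathcal S_n/G)(\FF_q)=\frac{q^n-q^{n-2}}{q^3-q}=q^{n-3}.\]
The polynomial is therefore $\LL^{n-3}$, and we conclude by Proposition~\ref{prop:cancel}.
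\end{proof}

\section{Conclusion}

Three questions remain. The first is the case $g=5$, which amounts to $\theta\equiv0$ in $K_9$. It might follow from a study of the degenerate fibers of the Lagrangian fibration in Lemma~\ref{lem:base}. The second concerns the characteristics $p\le2g+1$, where stabilizers can be wild and $V_b$ need not be self-dual. The third is algorithmic. The reduction of Section~\ref{sec:strata} uses only linear algebra, but we have not bounded the size of the partitions produced by Proposition~\ref{prop:cancel}. Short formulas for five free invariants in genus $3$ would be useful together with the reconstruction algorithms of \cite{LR}.

\end{document}
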